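# A short proof of the Stein–Tikhomirov bound for second Wiener chaos targets, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arras, Mijoule, Poly and Swan bounded the smooth Wasserstein distance between a finite sum of Wiener chaoses and a linear combination of centered chi-squared variables by $C\Delta|\log\Delta|^\theta$, where $\Delta$ is a discrepancy built from iterated Malliavin operators. We give a short proof of the stronger bound $K\Delta$, in the ordinary Wasserstein distance and with an explicit constant. The idea is to estimate the error in Tikhomirov's differential equation as a measure, rather than pointwise. No Stein operator, tail bound, truncation or smoothing inequality is needed. We also give short proofs of the transfer principle and the general Dickman bound from the same paper.

## 1. The theorem

### Notation

Write $\phi_X(\xi)=\mathbb E e^{i\xi X}$. We use three distances of the form $\sup_h|\mathbb Eh(X)-\mathbb Eh(Y)|$:

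- $d_W$, where $h$ is 1-Lipschitz;
- $\mathcal W_p$, where $h\in C^p$ and $\|h^{(k)}\|_\infty\le1$ for $0\le k\le p$;
- $\mathrm{Kol}$, where $h$ is the indicator of a half-line.

Clearly $\mathcal W_p\le d_W$ for $p\ge1$.

The target is
$$F=\sum_{l=1}^q w_l\,(N_l^2-1),$$
where the $N_l$ are independent standard normal variables and the $w_l$ are nonzero reals. Let $\lambda_1,\dots,\lambda_d$ be the distinct values of the $w_l$, and put $\lambda_*=\min_j|\lambda_j|$.

Let $X$ be a centered random variable in a finite sum of Wiener chaoses. Let $D$ be the Malliavin derivative and $L^{-1}$ the pseudo-inverse of the Ornstein–Uhlenbeck generator. Set
$$\Gamma_0(X)=X,\qquad \Gamma_r(X)=\langle DX,-DL^{-1}\Gamma_{r-1}(X)\rangle,$$
$$c_r(X)=\mathbb E\Gamma_r(X),\qquad \bar\Gamma_r(X)=\Gamma_r(X)-c_r(X).$$
Each $\Gamma_r(X)$ again lies in a finite sum of chaoses, and $c_r(X)=\kappa_{r+1}(X)/r!$, where $\kappa_j$ is the $j$th cumulant [13, Chapter 8]. Define $b_0,\dots,b_d$, $G(X)$ and $\Delta(X)$ by
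$$\sum_{r=0}^d b_rx^r=\prod_{j=1}^d\Big(\frac x2-\lambda_j\Big),\qquad G(X)=\sum_{r=0}^d b_r\bar\Gamma_r(X),$$
$$\Delta(X)=\mathbb E|G(X)|+\sum_{1\le k\le r\le d}|b_r|\,|c_k(X)-c_k(F)|.$$

Our $b_r$ is the $a_{r+1}$ of [1, 2], so $\Delta(F_n)$ is exactly the $\Delta_n$ of [1, Theorem 3]. Centering is implicit there. It is necessary, because adding a constant to $X$ does not change $\Delta(X)$.

### Previous results

The main approximation theorem of Arras, Mijoule, Poly and Swan [1, Theorem 3] states that, with $\Delta=\Delta(X)$,
$$\mathcal W_2(X,F)\le C\Delta|\log\Delta|^\theta,\qquad\text{and}\qquad \mathrm{Kol}(X,F)\le B\sqrt\Delta\quad\text{if }q\ge3. \tag{1}$$
Here $B$ depends on the target, while $C,\theta>0$ depend on the target and on the number of chaoses. The first bound is to be read for $\Delta$ bounded away from 1, since the logarithm vanishes at 1. The theorem quantifies a convergence criterion of Azmoodeh, Peccati and Poly [5]. I know of no other proof of (1) for general $d$ and $X$.

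Wasserstein bounds without a logarithm are known for gamma targets (Döbler and Peccati [9]) and for variance-gamma targets (Eichelsbacher and Thäle [10], Gaunt [11]). They rest on estimates for solutions of Stein equations of order one and two. The second-order estimates require delicate Bessel function inequalities. For general $d$, the paper [3] treats the case where $X$ itself lies in the second chaos. Arras and Houdré [4] developed a semigroup form of Stein's method for self-decomposable laws, which has been applied to bilateral gamma laws and their linear combinations in [6, 7].

### What is new

**Theorem A.** *Let $K=2^d\prod_{j=1}^d\max(1,|\lambda_j|^{-1})$. Then*
$$d_W(X,F)\le K\,\Delta(X).$$
*If $q\ge3$, then also $\mathrm{Kol}(X,F)\le\sqrt{K\Delta(X)/\lambda_*}$.*

This implies both parts of (1), with any $\theta>0$. The metric is stronger and the logarithm is gone. The constant depends neither on the number of chaoses nor on the multiplicities of the $\lambda_j$.

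The proof is Section 2. Its only input from Malliavin calculus, beyond the definitions, is integration by parts [13, Theorem 2.9.1]: for $X,Y\in\mathbb D^{1,2}$ and $f\in C^1$ with bounded derivative,
$$\mathbb E[(Y-\mathbb EY)f(X)]=\mathbb E\big[f'(X)\langle DX,-DL^{-1}Y\rangle\big]. \tag{2}$$

Two ideas are borrowed, and both are derived in full below. The interpolation (4) is the variation-of-constants formula of [1]. For self-decomposable targets it is also the semigroup formula of [4], and our Lemma is a dual form of the first-derivative estimate there. The iteration of (2) comes from [12], and its combination with the coefficients $b_r$ from [5, 2].

The new step is the following observation. Every rational factor that is bounded pointwise in [1] is the Fourier transform of a finite measure built from exponential laws. Bounding its total variation is just as easy, and gives the Wasserstein distance directly.

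Sections 3 and 4 reprove the other general results in the body of [1]. They are not used for Theorem A.

## 2. Proof of Theorem A

If $u(\xi)=\hat\mu(\xi)=\int e^{i\xi x}\mu(dx)$ for a finite complex measure $\mu$, write $\|u\|=|\mu|(\mathbb R)$. This is a norm. Characteristic functions have norm 1, and
$$\|uv\|\le\|u\|\,\|v\|,\qquad \big\|\mathbb E[Ye^{i\xi X}]\big\|\le\mathbb E|Y|.$$

For integrable $X$ and $F$, put $g(x)=\mathbb P(X>x)-\mathbb P(F>x)$. By Fubini's theorem, $\mathbb Eh(X)-\mathbb Eh(F)=\int h'g$ for every Lipschitz $h$. Taking the supremum over 1-Lipschitz $h$, and then taking $h(x)=e^{i\xi x}$, gives
$$d_W(X,F)=\int|g|=\Big\|\frac{\phi_X-\phi_F}{\xi}\Big\|. \tag{3}$$

### Step 1. Tikhomirov's equation controls $d_W$

**Lemma.** *Let $X$ and $F$ be any integrable random variables. Suppose that $\phi_F$ has no zeros and that $F$ is self-decomposable, meaning that $\rho_t(\xi)=\phi_F(\xi)/\phi_F(t\xi)$ is a characteristic function for $0<t<1$. If*
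$$R=\phi_X'-\frac{\phi_F'}{\phi_F}\,\phi_X$$
*is the transform of a finite measure, then $d_W(X,F)\le\|R\|$.*

*Proof.* The function $t\mapsto\rho_t(\xi)\phi_X(t\xi)$ equals $\phi_F(\xi)$ at $t=0$ and $\phi_X(\xi)$ at $t=1$. Its derivative is $\xi\rho_t(\xi)R(t\xi)$. Hence
$$\frac{\phi_X(\xi)-\phi_F(\xi)}{\xi}=\int_0^1\rho_t(\xi)R(t\xi)\,dt. \tag{4}$$
Write $R=\hat\mu$ and $\rho_t=\hat\pi_t$. The probability measures $\pi_t$ are weakly continuous in $t$, hence measurable in $t$. The right side of (4) is the transform of the image of $\mu(dx)\,\pi_t(dy)\,dt$ under $(x,y,t)\mapsto tx+y$. Its norm is therefore at most $|\mu|(\mathbb R)$. Now apply (3). ∎

### Step 2. The Lemma applies to our target

Let
$$e_\lambda(\xi)=\frac1{1-2i\lambda\xi}.$$
This is the characteristic function of $2\lambda$ times a standard exponential variable.

The variable $\lambda(N^2-1)$ has characteristic function $\phi(\xi)=e^{-i\lambda\xi}(1-2i\lambda\xi)^{-1/2}$, which has no zeros. Integrating $\frac d{ds}\log\phi(s\xi)$ over $[t,1]$ gives
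$$\frac{\phi(\xi)}{\phi(t\xi)}=\exp\Big(-i\lambda(1-t)\xi+\int_t^1\big(e_{s\lambda}(\xi)-1\big)\frac{ds}{2s}\Big).$$
This is the characteristic function of a shifted compound Poisson law. Taking products over the summands of $F$ verifies the hypotheses on $F$ in the Lemma.

### Step 3. Computing $R$

Put $z=i\xi$. By (2), for $r\ge1$,
$$\mathbb E[\bar\Gamma_{r-1}(X)e^{zX}]=z\,c_r(X)\phi_X+z\,\mathbb E[\bar\Gamma_r(X)e^{zX}].$$
Starting from $-i\phi_X'=\mathbb E[\bar\Gamma_0(X)e^{zX}]$ and iterating, we get for every $r\ge0$
$$-i\phi_X'=\phi_X\sum_{k=1}^r c_k(X)z^k+z^r\,\mathbb E[\bar\Gamma_r(X)e^{zX}].$$
Multiply by $b_rz^{d-r}$ and sum over $0\le r\le d$. Then divide by
$$A(z)=\sum_{r=0}^d b_rz^{d-r}=\prod_{j=1}^d\Big(\frac12-\lambda_jz\Big),$$
which has no zero on the imaginary axis. The result is
$$-i\phi_X'=\phi_X\sum_{1\le k\le r\le d}b_r\,c_k(X)\frac{z^{d-r+k}}{A(z)}+\frac{z^d}{A(z)}\,\mathbb E[G(X)e^{zX}]. \tag{5}$$

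This identity also applies to $F$. Since $-L^{-1}$ is multiplication by $\frac12$ on the second chaos, induction on $r$ gives
$$\bar\Gamma_r(F)=\sum_{l=1}^q w_l(2w_l)^r(N_l^2-1).$$
Each $2w_l$ is a root of $\sum_r b_rx^r$, so $G(F)=0$. Multiply (5) for $F$ by $\phi_X/\phi_F$ and subtract it from (5) for $X$:
$$-iR=\phi_X\sum_{1\le k\le r\le d}b_r\big(c_k(X)-c_k(F)\big)\frac{z^{d-r+k}}{A(z)}+\frac{z^d}{A(z)}\,\mathbb E[G(X)e^{zX}]. \tag{6}$$

### Step 4. Taking norms

For $0\le m\le d$, the function $z^m/A(z)$ is a product of $d$ factors. The $j$th factor is either
$$\frac1{\frac12-\lambda_jz}=2e_{\lambda_j}\qquad\text{or}\qquad\frac z{\frac12-\lambda_jz}=\frac{e_{\lambda_j}-1}{\lambda_j}.$$
These have norms at most $2$ and $2/|\lambda_j|$, so $\|z^m/A(z)\|\le K$. Thus (6) gives $\|R\|\le K\Delta(X)$, and the Lemma gives
$$d_W(X,F)\le K\Delta(X).$$

### Step 5. The Kolmogorov bound

If $q\ge3$, then $|\phi_F(\xi)|\le\min(1,|2\lambda_*\xi|^{-3/2})$. The right side has integral $3/\lambda_*$. By Fourier inversion, $F$ has a density bounded by $\beta=1/(2\lambda_*)$.

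Suppose $|g(x)|=\eta$. If $g(x)>0$, monotonicity of $\mathbb P(X>\cdot)$ gives $g(x-s)\ge\eta-\beta s$ for $s\ge0$. If $g(x)<0$, it gives $-g(x+s)\ge\eta-\beta s$. In both cases
$$d_W(X,F)=\int|g|\ge\frac{\eta^2}{2\beta}=\lambda_*\eta^2.$$
Taking the supremum over $x$ completes the proof of Theorem A. ∎

**Remark (the linear order is optimal).** Take $X=(1+\eta)F$ with $\eta\downarrow0$. The test function $|x|$ gives $d_W(X,F)\ge\eta\,\mathbb E|F|$. Since $\Gamma_r(X)=(1+\eta)^{r+1}\Gamma_r(F)$ and $G(F)=0$, we have $\Delta(X)=O(\eta)$.

## 3. The transfer principle

The proof of (1) in [1] passes through a general transfer principle, [1, Theorem 1]. We no longer need it, but it too has a shorter proof, with better constants. We keep the Cauchy–Schwarz step of [1] and apply it directly to the given test function times a box-spline cutoff. This removes the three approximation lemmas of [1, Appendix A] and the numerical estimates for derivatives of a $C^\infty$ bump function.

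**Theorem B.** *Let $p\ge0$ be an integer. Let $X,Y$ be any real random variables with $|\phi_X(\xi)-\phi_Y(\xi)|\le\delta|\xi|^p$ for all $\xi$. Then for every $M\ge0$,*
$$\mathcal W_{p+1}(X,Y)\le\mathbb P(|X|>M)+\mathbb P(|Y|>M)+2^{p+1}\delta\sqrt{M+2p+2}.$$

*Proof.* Let $I=[-M-p-1,M+p+1]$, $u=\frac12\mathbf 1_{[-1,1]}$ and $\chi=\mathbf 1_I*u^{*(p+1)}$. Then $0\le\chi\le1$, $\chi=1$ on $[-M,M]$, and $\chi(x)=0$ for $|x|\ge M+2p+2$.

The distributional derivative of $u$ has total variation 1, and $\chi-\frac12=(\mathbf 1_I-\frac12)*u^{*(p+1)}$. So the weak derivatives of $\chi$ satisfy $|\chi^{(k)}|\le\frac12$ for $1\le k\le p+1$.

Given a test function $h$ for $\mathcal W_{p+1}$, put $f=h\chi$. Then $|h-f|\le\mathbf 1_{\{|x|>M\}}$, which accounts for the two tail terms. Leibniz's rule gives $|f^{(k)}|\le(2^k+1)/2$ for $k\le p+1$, so
$$|f^{(p)}|^2+|f^{(p+1)}|^2\le4^{p+1}.$$
Since $f$ lies in the Sobolev space $H^{p+1}$, its transform is integrable. Fourier inversion, Cauchy–Schwarz with $\int(1+\xi^2)^{-1}d\xi=\pi$, and Plancherel's identity give
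$$
\begin{aligned}
|\mathbb Ef(X)-\mathbb Ef(Y)|&\le\frac\delta{2\pi}\int|\xi|^p|\hat f(\xi)|\,d\xi\\
&\le\delta\Big(\frac12\int\big(|f^{(p)}|^2+|f^{(p+1)}|^2\big)\Big)^{1/2}\le2^{p+1}\delta\sqrt{M+2p+2}.\qquad∎
\end{aligned}
$$

In [1, Theorem 1], $\delta=C'\epsilon$ with $0<\epsilon<1$, and both tails at level $x$ are at most $Ce^{-\lambda x^\alpha}$. Take $M=(\lambda^{-1}\ln(1/\epsilon))^{1/\alpha}$. Since $M+2p+2\le(2p+2)(1+M)$ and $\pi<\sqrt{10}$, we obtain
$$\mathcal W_{p+1}(X,Y)\le2\epsilon\Big[C+\frac{2^{p-1}\sqrt{10}\,C'C_p}{\pi}\sqrt{1+M}\Big],\qquad C_p=\sqrt{8(p+1)}.$$
This is exactly the inequality stated there. Our values $\sqrt8,\,4,\,\sqrt{24}$ of $C_0,C_1,C_2$ improve on the stated $3,\,12,\,100$. For tails at most $Cx^{-\gamma}$, the choice $M=\epsilon^{-2/(2\gamma+1)}$ gives the rate $\epsilon^{2\gamma/(2\gamma+1)}$ of [1, Theorem 2].

**Remark (the transfer principle must lose a logarithm).** For $n$ a power of 2, the Rudin–Shapiro signs $s_k=\pm1$ satisfy $|\sum_{k=1}^n s_ke^{ik\xi}|\le\sqrt{2n}$ for all $\xi$ [14]. Put
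$$\sigma=e^{-n}\sum_{k=1}^n s_k(\delta_{2k}-\delta_{2k-1}),$$
where $\delta_x$ is the point mass at $x$. Let $X,Y$ have laws $\sigma_\pm+(1-ne^{-n})\delta_0$.

Both tails are at most $e^{-x/4}$, and $|\phi_X-\phi_Y|\le\epsilon|\xi|$ with $\epsilon=\sqrt{2n}\,e^{-n}$. Test against a sum of disjoint translates of a fixed bump, with signs matching the $2n$ atoms of $\sigma$. This gives
$$\mathcal W_2(X,Y)\ge c\,ne^{-n}\ge c'\epsilon\sqrt{\ln(1/\epsilon)}$$
for absolute constants $c,c'>0$. So no refinement of the transfer principle under the same hypotheses could yield Theorem A.

## 4. Dickman targets

The argument of Step 1 also gives the second application in [1]. For $\theta>0$, the generalized Dickman variable $Z_\theta$ has characteristic function
$$\phi(\xi)=\exp\Big(\theta\int_0^1(e^{i\xi x}-1)\frac{dx}x\Big).$$

**Theorem C.** *Let $X$ be integrable, with $\mathbb E[Xe^{i\xi X}]=m\,\mathbb Ee^{i\xi(X+V)}$ for all $\xi$, where $m=\mathbb EX$. Let $U$ be uniform on $[0,1]$, defined on the same space as $(X,V)$ and independent of $X$. Then*
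$$\mathcal W_2(X,Z_\theta)\le|m-\theta|+\frac\theta2\,\mathbb E|U-V|.$$

*Proof.* We may assume $\mathbb E|U-V|<\infty$. Here
$$\rho_t(\xi)=\exp\Big(\theta\int_t^1(e^{i\xi x}-1)\frac{dx}x\Big)$$
is a compound Poisson characteristic function, and $\phi'/\phi=i\theta\,\mathbb Ee^{i\xi U}$. Hence $R=R_0+\xi R_1$, where
$$R_0=i(m-\theta)\,\mathbb Ee^{i\xi(X+V)},\qquad R_1=-\theta\,\mathbb E\int_{X+U}^{X+V}e^{i\xi x}\,dx.$$
Clearly $\|R_0\|\le|m-\theta|$ and $\|R_1\|\le\theta\,\mathbb E|U-V|$. As in the Lemma, (4) gives
$$\phi_X-\phi=\xi\hat\nu_0+\xi^2\hat\nu_1,\qquad\|\hat\nu_k\|\le\|R_k\|\int_0^1t^k\,dt,$$
for finite measures $\nu_0,\nu_1$. Thus
$$\mathbb Eh(X)-\mathbb Eh(Z_\theta)=-i\int h'\,d\nu_0-\int h''\,d\nu_1$$
holds for $h(x)=e^{i\xi x}$. It extends to $h\in C_c^\infty$ by Fourier inversion, and then to $h\in C_b^2$ by bounded pointwise approximation of $h,h',h''$. The bound follows. ∎

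In [1, Theorem 4], $X=\frac1n\sum_{k\le n}kX_k$, where the pairs $(X_k,X_k^*)$ are independent and $X_k+X_k^*$ has the size-biased law of $X_k$. Conditioning on the other summands gives
$$\mathbb E[X_ke^{i\xi X}]=\mathbb EX_k\;\mathbb Ee^{i\xi(X+kX_k^*/n)}.$$
So Theorem C applies with $V=JX_J^*/n$, where $J$ is an independent index with $\mathbb P(J=k)$ proportional to $k\,\mathbb EX_k$. This proves [1, Theorem 4] without its logarithm and with $\mathcal W_2$ in place of $\mathcal W_3$.

This improvement is not new. Bhattacharjee and Goldstein [8] obtained such bounds by estimating the solution of a differential-delay Stein equation.

## 5. Comparison with the original proof of (1)

| Ingredient in [1] | In Section 2 |
|---|---|
| An order-$d$ Stein operator and its Malliavin representation, imported from other papers | The iteration of (2) in Step 3 |
| Distributional Fourier duality for that operator | Not needed |
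| Pointwise bounds on the symbol and on a generalized Dawson integral | The explicit formulas of Steps 2 and 4 |
| Tail estimates for finite sums of chaoses | Not needed |
| The transfer principle and its approximation lemmas | Identity (3) |
| Esseen's smoothing inequality | The monotonicity argument of Step 5 |

The only added ingredient is the self-decomposability of the target, which is the one formula in Step 2.
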